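\documentclass[pra,aps,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Selective excitation and complete suppression of Faraday patterns in a
Rabi-oscillating binary Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rabi oscillation in a two-component Bose-Einstein condensate with unequal
scattering lengths excites Faraday patterns through density-density,
density-spin, and spin-spin resonances.
We prove that these resonances can be switched on and off independently, at
every harmonic of the oscillation, by shaping the coupling field and the
transverse confinement.
For generic repulsive interactions and any oscillation period, the unstable
wave numbers can be made to form any prescribed subset of the resonance bands,
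with all other bands closed exactly.
In particular, there are Rabi oscillations with complete population transfer
that have a single unstable ring in momentum space, or no unstable wave number
at all.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A microwave or radio-frequency field that couples two hyperfine states of a
Bose-Einstein condensate (BEC) moves the atoms periodically from one state to
the other~\cite{Matthews, Nicklas, Shibata}.
If the three interaction coefficients $g_{11}$, $g_{22}$, and $g_{12}$ are not
all equal, the interaction energy oscillates with the populations.
An oscillating interaction amplifies pairs of excitations and produces Faraday
patterns~\cite{Staliunas, Engels}.

Chen \textit{et al.}~\cite{Chen} showed that Rabi oscillation generates such
patterns by itself.
For $g_{11} = g_{22}$ they numerically found three unstable rings in momentum
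space, and explained them, for small $g_{12} - g_{11}$, as resonances with
density-density, density-spin, and spin-spin pairs.
Related instabilities had been found for Josephson
oscillations~\cite{Bouchoule} and for a coupled BEC with
$g_{11} \neq g_{22}$~\cite{Dennis}.
Later studies treated spherical shells~\cite{Brito} and self-trapped
states~\cite{Batini}.
In these works the coupling is constant, and the set of unstable bands is
dictated by the parameters of the gas.

Some control over parametric instabilities is known in other settings.
Density and spin Faraday waves were observed under modulation of the
trap~\cite{Cominotti}, and they can be generated separately by modulating the
scattering lengths~\cite{Wang}.
Instabilities can be suppressed by an optical lattice~\cite{Capuzzi} and, in
driven lattices, by multi-tone control~\cite{Cruickshank}.
In a continuous gas, however, the excitation spectrum is unbounded, so that
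every harmonic of the drive is resonant at some wave number.
A correction that cancels one resonance generates harmonics that feed others.

In this paper we show that the whole Faraday spectrum of a Rabi-oscillating BEC
can nevertheless be prescribed.
We allow $g_{11} \neq g_{22}$, and modulate the coupling field and a common
factor of the interaction coefficients.
Given any subset of the infinitely many resonances, we construct a periodic
drive for which precisely these are unstable, with prescribed small growth rates
up to a controlled relative error.
The remaining bands are absent to all orders.
The result holds in the weakly anisotropic regime of Ref.~\cite{Chen}.
It also holds for interactions of any strength, miscible or immiscible, if a
sufficiently strong field is applied along the Bloch vector.

The proof uses the reduction of each resonance to a $2 \times 2$ matrix that was
developed for Hill and Dirac operators~\cite{Kappeler, Djakov}, and the idea of
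treating its off-diagonal elements as nonlinear Fourier
coefficients~\cite{Poschel}.
The gaps of a Hill operator can be prescribed when the potential is
arbitrary~\cite{Garnett}.
Here the problem is a $4 \times 4$ system (see Ref.~\cite{Korotyaev} for the gaps
of such systems), and its coefficients are constrained by the Gross-Pitaevskii
(GP) equation.
The main new step is to show that the three available real controls suffice.

Section~\ref{s:formulation} introduces the modulated GP equations.
Section~\ref{s:evolution} gives their uniform solutions and the equations for
the excitations.
Section~\ref{s:floquet} describes the Floquet spectrum at all wave numbers.
Section~\ref{s:resonance} states and proves the main result, and
Sec.~\ref{s:conc} gives the conclusions.
The estimates used in Sec.~\ref{s:floquet} are derived in the Appendix.

\section{Coupled Gross-Pitaevskii equations}
\label{s:formulation}

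We work in a homogeneous space of any dimension, with $\hbar$, the atomic mass,
and the mean density set to unity.
The wave function $\psi = (\psi_1, \psi_2)^{\rm tr}$ obeys
\begin{subequations} \label{GP}
\begin{align}
i \partial_t \psi_1 = {} & \left( -\tfrac12 \nabla^2 + \Delta \right) \psi_1
- i \Omega \psi_2 \nonumber \\
& + \kappa \left( g_{11} |\psi_1|^2 + g_{12} |\psi_2|^2 \right) \psi_1, \\
i \partial_t \psi_2 = {} & \left( -\tfrac12 \nabla^2 - \Delta \right) \psi_2
+ i \Omega^* \psi_1 \nonumber \\
& + \kappa \left( g_{22} |\psi_2|^2 + g_{12} |\psi_1|^2 \right) \psi_2.
\end{align}
\end{subequations}
The complex coupling $\Omega(t)$, the detuning $\Delta(t)$, and the factor
$\kappa(t) > 0$ are periodic.
Their period is taken to be $2\pi$; any other period is brought to this value by
a change of units.
In a low-dimensional gas, $\kappa$ is set by the transverse
confinement~\cite{Engels, Cominotti}.
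The ratios of the scattering lengths are never changed.
The model of Ref.~\cite{Chen} has $\kappa = 1$, $\Delta = 0$, and constant
$\Omega$.

We define
\begin{equation}
\begin{split}
G & = \tfrac14 (g_{11} + g_{22} + 2 g_{12}), \quad
a = \tfrac14 (g_{11} - g_{22}), \\
\chi & = \tfrac14 (g_{11} + g_{22} - 2 g_{12}).
\end{split}
\end{equation}
In terms of $N = |\psi_1|^2 + |\psi_2|^2$ and $M = |\psi_1|^2 - |\psi_2|^2$, the
mean-field potential in Eq.~(\ref{GP}) is
\begin{equation} \label{pot}
\kappa \left[ G N + a M + (a N + \chi M) \sigma_z \right],
\end{equation}
where $\sigma_{x,y,z}$ are the Pauli matrices.
We assume throughout that
\begin{equation} \label{assume}
\begin{split}
& g_{11} > 0, \quad g_{22} > 0, \quad g_{12} > -\sqrt{g_{11} g_{22}}, \\
& \chi \neq 0, \quad g_{11} g_{22} \neq g_{12}^2.
\end{split}
\end{equation}
This includes all cases with $g_{11} = g_{22} > 0$ and $0 < g_{12} \neq g_{11}$.
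With $r = \chi / G$ and $c = a / \chi$, the interaction energy of a uniform state
with $M = \cos\theta$ is $\kappa G W(\theta) / 2$, where
\begin{equation}
W(\theta) = 1 + r (2 c \cos\theta + \cos^2\theta).
\end{equation}
The first line of Eq.~(\ref{assume}) gives $G > 0$ and $W > 0$.
The second line gives
\begin{equation} \label{detg}
1 - r c^2 = \frac{g_{11} g_{22} - g_{12}^2}{4 G \chi} \neq 0.
\end{equation}

\section{Time evolution of the uniform state and its excitations}
\label{s:evolution}

As in transitionless driving~\cite{Berry}, we first choose the motion and then
read off the drive.
Let $\nu > 0$ be a constant, let $p(t)$ and $\phi(t)$ be real periodic functions
with $1 + rp > 0$, and let $\theta(t)$ be real and periodic modulo $2\pi$.
We set
\begin{subequations} \label{drive}
\begin{align}
\kappa & = (1 + r p) / W(\theta), \\
B & = \nu + \dot\phi - \chi \kappa \sin^2\theta, \\
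\Omega & = \tfrac12 ( \dot\theta - i B \sin\theta ), \\
\Delta & = -\tfrac12 B \cos\theta - \kappa (a + \chi \cos\theta).
\end{align}
\end{subequations}
For $N = 1$ and $M = \cos\theta$, the traceless part of the mean-field
Hamiltonian is then
\begin{equation}
\tfrac12 \dot\theta \sigma_y
- \tfrac12 B (\sin\theta \, \sigma_x + \cos\theta \, \sigma_z).
\end{equation}
The first term transports the spinors
$\bm{e}_1 = (\cos\frac\theta2, \sin\frac\theta2)^{\rm tr}$ and
$\bm{e}_2 = (-\sin\frac\theta2, \cos\frac\theta2)^{\rm tr}$, since
$i \dot{\bm{e}}_l = \frac12 \dot\theta \sigma_y \bm{e}_l$.
The second term is a field along the Bloch vector, and has these spinors as
eigenvectors with eigenvalues $\mp B / 2$.
Therefore
\begin{equation} \label{uniform}
\psi = e^{-i \Theta} \bm{e}_1, \quad
\dot\Theta = \kappa (G + a \cos\theta) - B / 2,
\end{equation}
is an exact solution of Eq.~(\ref{GP}).
If $\theta$ advances by $2\pi$ in each period, the population transfer is
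complete.
Ordinary Rabi oscillation corresponds to $\theta = t + {\rm const}$.

We perturb this solution as
\begin{equation}
\psi = e^{-i \Theta} \left[ (1 + \delta\psi_d) \bm{e}_1
- e^{-i\phi} \delta\psi_s \, \bm{e}_2 \right].
\end{equation}
To first order, $\delta N = \delta\psi_d + \delta\psi_d^*$ and
$\delta M = \cos\theta \, \delta N
+ \sin\theta (e^{-i\phi} \delta\psi_s + {\rm c.c.})$.
Inserting these into Eq.~(\ref{pot}) and projecting Eq.~(\ref{GP}) onto
$\bm{e}_1$ and $\bm{e}_2$, we find
\begin{subequations} \label{lin}
\begin{align}
i \partial_t \delta\psi_d = {} & -\tfrac12 \nabla^2 \delta\psi_d
+ (G + \chi p) \delta N \nonumber \\
& + \chi (f \delta\psi_s + f^* \delta\psi_s^*), \\
i \partial_t \delta\psi_s = {} & \left( -\tfrac12 \nabla^2 + \nu \right)
\delta\psi_s + \chi (f^* \delta N + y^* \delta\psi_s^*),
\end{align}
\end{subequations}
where
\begin{equation} \label{pump}
f = \kappa (c + \cos\theta) \sin\theta \, e^{-i\phi}, \quad
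y = \kappa \sin^2\theta \, e^{-2i\phi}.
\end{equation}
No expansion in $\chi$ has been made.
We call $p$, $f$, and $y$ the pump functions.

For a wave number $k \neq 0$, let $\epsilon = k^2 / 2$ and
\begin{equation}
\omega_d = \sqrt{\epsilon (\epsilon + 2G)}, \quad
\omega_s = \epsilon + \nu, \quad S = \epsilon / \omega_d < 1.
\end{equation}
We write
$\delta\psi_s = u_s e^{i \bm{k} \cdot \bm{r}} + v_s^* e^{-i \bm{k} \cdot \bm{r}}$
and
$\delta\psi_d = \tilde u e^{i \bm{k} \cdot \bm{r}}
+ \tilde v^* e^{-i \bm{k} \cdot \bm{r}}$,
with the Bogoliubov transformation
$\tilde u \pm \tilde v = S^{\pm 1/2} (u_d \pm v_d)$.
The vector $\bm{u} = (u_d, u_s, v_d, v_s)^{\rm tr}$ then satisfies
\begin{equation} \label{bdg}
i \Sigma \dot{\bm{u}} = \left[
{\rm diag}(\omega_d, \omega_s, \omega_d, \omega_s) + \chi V(t) \right] \bm{u},
\end{equation}
where $\Sigma = {\rm diag}(1, 1, -1, -1)$ and $V$ is the Hermitian matrix
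\begin{equation} \label{V}
V = \begin{pmatrix}
S p & \sqrt{S} f & S p & \sqrt{S} f^* \\
\sqrt{S} f^* & 0 & \sqrt{S} f^* & y^* \\
S p & \sqrt{S} f & S p & \sqrt{S} f^* \\
\sqrt{S} f & y & \sqrt{S} f & 0
\end{pmatrix}.
\end{equation}

\section{Floquet analysis}
\label{s:floquet}

A wave number is unstable if Eq.~(\ref{bdg}) has a solution equal to
$e^{-i \omega t}$ times a periodic function, with ${\rm Im}\, \omega > 0$.
The largest ${\rm Im}\, \omega$ is the growth rate, denoted by
${\rm Re} \lambda_{\rm max}$ in Ref.~\cite{Chen}.

A resonance is a triple $j = (\mu, \mu', n)$, where $\mu\mu'$ is $dd$, $ds$, or
$ss$ and $n$ is an integer, such that $\omega_\mu + \omega_{\mu'} = n$ at some
$\epsilon = \epsilon_j > 0$.
Table~\ref{t:res} lists all of them.
With Fourier coefficients defined by $h(t) = \sum_m h_m e^{imt}$, the element of
$\chi V$ that couples the resonant pair is $\chi Z_j P_j$.

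\begin{table}[tb]
\caption{Resonances $j$, their positions $\epsilon_j$, weights $Z_j$ (evaluated
at $\epsilon_j$), and pump coefficients $P_j$.}
\label{t:res}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\mu\mu'$ & harmonics & $\epsilon_j$ & $Z_j$ & $P_j$ \\ \hline
$dd$ & $n > 0$ & $\sqrt{G^2 + n^2/4} - G$ & $S$ & $p_n$ \\
$ds$ & $n > \nu$ & $(n - \nu)^2 / [2 (n - \nu + G)]$ & $\sqrt{S}$ & $f_n$ \\
$ss$ & $n > 2\nu$ & $n/2 - \nu$ & $1$ & $y_n$
\end{tabular}
\end{ruledtabular}
\end{table}

To keep different resonances apart, we choose $\nu$ such that
\begin{equation} \label{nonres}
2 (\nu - G) \notin \mathbb{Z}, \quad
2 (\nu - G) + \sqrt{4 G^2 + l^2} \notin \mathbb{Z}
\end{equation}
for $l = 0, 1, 2, \ldots$.
Only countably many values of $\nu$ are excluded.
There is then a $\delta_0 \in (0, 1/2)$, depending only on $G$ and the fractional
part of $\nu$, with the following separation property:
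\textit{for every $\epsilon \geq 0$, at most one of the numbers $2\omega_d$,
$\omega_d + \omega_s$, and $2\omega_s$ is closer than $\delta_0$ to an integer.}
Indeed, if two of them are close to integers, then so are both $2\omega_d$ and
$2\omega_s$.
The second condition in Eq.~(\ref{nonres}) prevents an exact coincidence at
finite $\epsilon$.
The first prevents one in the limit $\epsilon \to \infty$, where
$\omega_s - \omega_d \to \nu - G$.

For a fixed $\sigma > 0$, we measure periodic functions, and families of numbers
labeled by the resonances, by
\begin{equation}
\| h \| = \sum_m e^{\sigma |m|} |h_m|, \quad
\| P \| = \sum_j e^{\sigma n} |P_j|.
\end{equation}
The first norm satisfies $\| h h' \| \leq \| h \| \| h' \|$.
The effective size of the pump is $\| b \|$, where
\begin{equation} \label{bm}
b_m = |p_m| + \frac{|f_m| + |f_{-m}| + |y_m| + |y_{-m}|}
{\sqrt{1 + \max(\nu - G - |m|, 0)}}.
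\end{equation}
The denominator expresses that slow harmonics couple the density and spin
branches only weakly when the spin gap $\nu$ is large.

\begin{proposition} \label{p:spec}
Assume Eq.~(\ref{nonres}).
Consider pump functions with $p_0 = 0$ and $\| b \| \leq \beta$, and let
$\eta = |\chi| \beta$.
If $\eta$ is below a threshold, there are complex numbers $A_j$, depending on the
pump functions, with the following properties.

(i) The unstable values of $\epsilon > 0$ form disjoint open intervals, one for
each $j$ with $A_j \neq 0$.
The interval of $j$ lies within $O(\eta)$ of $\epsilon_j$.

(ii) The peak growth rate in this interval is
\begin{equation} \label{rate}
\Gamma_j = |\chi| Z_j |A_j| \, [1 + O(\eta)],
\end{equation}
and its width, measured in $\omega_\mu + \omega_{\mu'}$, is
$4 \Gamma_j [1 + O(\eta)]$.

(iii) The remainder $R = A - P$ satisfies $\| R \| \leq C \eta \beta$.
For two such sets of pump functions,
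\begin{equation} \label{lip}
\| R - R' \| \leq C \eta \left( \| p - p' \| + \| f - f' \| + \| y - y' \|
\right).
\end{equation}

The threshold and all constants depend only on $G$ and $\delta_0$.
\end{proposition}

The proof is given in the Appendix.
The error in Eq.~(\ref{rate}) is relative, so that the single complex condition
$A_j = 0$ closes the band exactly.

As an illustration, take $\kappa = 1$, $B = 0$, $\theta = t$, and small $\chi$ at
fixed $c$.
This is ordinary Rabi oscillation with $\Omega = 1/2$ and the mean-field detuning
compensated.
Here $\nu = \chi / 2$, and to leading order $p = 2c \cos t + \cos^2 t$,
$f = (c + \cos t) \sin t$, and $y = \sin^2 t$.
The local part of the proof (Secs.~\ref{a:red} and \ref{a:band}) does not use
$p_0 = 0$, and applies to any resonance that is separated from the others.
It gives, to first order,
\begin{subequations} \label{plain}
\begin{align}
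n = 2: & \quad (\Gamma_{dd}, \Gamma_{ds}, \Gamma_{ss})
= \tfrac14 |\chi| \, (S, \sqrt{S}, 1), \\
n = 1: & \quad (\Gamma_{dd}, \Gamma_{ds}, \Gamma_{ss})
= |a| \, (S, \tfrac12 \sqrt{S}, 0),
\end{align}
\end{subequations}
with $S$ evaluated at each resonance.
The first line corresponds to the three rings of Ref.~\cite{Chen}.
The second shows that $g_{11} \neq g_{22}$ adds two more at the same order.

\section{Control of the resonances}
\label{s:resonance}

The three families in Table~\ref{t:res} involve only positive harmonics of the
pump functions.
The positive harmonics of a real function can be chosen freely.
This suggests that the three real controls $p$, $\theta$, and $\phi$ are enough to
fix all the $A_j$, and we now show that they are.

Let $\theta_0(t)$ be the desired motion.
We assume that it is real analytic and periodic modulo $2\pi$, and that
$\sin\theta_0$ does not vanish identically.
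We consider two regimes, in both of which Eqs.~(\ref{assume}) and (\ref{nonres})
hold.

(A) The $g_{ij}$, the function $\theta_0$, and the fractional part of $\nu$ are
fixed, and $\nu$ is large.

(B) The motion is $\theta_0 = t + {\rm const}$, the numbers $G$, $c$, and
$\nu > 2$ are fixed, and $|\chi|$ is small.

In regime (A) there is no restriction on the strength or anisotropy of the
interactions.
Regime (B) is the weakly anisotropic regime of Ref.~\cite{Chen}, extended to
$g_{11} \neq g_{22}$.
Below, constants are independent of $\nu$ in (A) and of $\chi$ in (B).

\begin{theorem} \label{t:main}
In either regime there are constants $\sigma, \rho > 0$, and a number $\zeta$ that
tends to zero as $\nu \to \infty$ in (A) or $\chi \to 0$ in (B), such that the
following holds once $\zeta$ is small enough.
For every family of complex numbers $T_j$ with $\| T \| \leq \rho / 4$, there is an
analytic periodic drive $\Omega$, $\Delta$, $\kappa > 0$ whose uniform solution
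(\ref{uniform}) satisfies
\begin{equation}
\max_t |\theta(t) - \theta_0(t)| = O(\| T \| + \zeta)
\end{equation}
and has exactly one band of unstable wave numbers for each $j$ with $T_j \neq 0$.
This band lies near $\epsilon_j$, and its peak growth rate is
\begin{equation}
\Gamma_j = |\chi| Z_j |T_j| \, [1 + O(\| T \| + \zeta)].
\end{equation}
No other wave number $k \neq 0$ is unstable.
\end{theorem}

Any finite or infinite set of resonances can thus be selected, by taking $T_j$ to
be a small multiple of $e^{-2\sigma n}$ on this set and zero elsewhere.
The choice $T = 0$ removes the Faraday instability altogether.
By Proposition~\ref{p:spec}, the theorem follows if we can solve $A = T$.
We do this in three steps.

\subsection{Reference drive}

We write $\theta = \theta_0 + \vartheta$ and use the real periodic functions
$z = (p, \vartheta, \phi)$ as controls.
We choose $\sigma > 0$ such that $e^{\pm i \theta_0}$ and $1 / W(\theta_0)$ are
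analytic in a neighborhood of the strip $|{\rm Im}\, t| \leq \sigma$, and such that
\begin{equation} \label{line}
\sin\theta_0(t) \neq 0 \quad \mbox{on the line } {\rm Im}\, t = -\sigma.
\end{equation}
Every small $\sigma$ will do, because the zeros of $\sin\theta_0$ are isolated.
By the product property of the norm, $f$ and $y$ are then analytic functions of
$z$ in a fixed ball around $z = 0$, with bounded first and second derivatives.

Let $F$ and $Y$ be the functions $f$ and $y$ at $z = 0$,
\begin{equation}
F = \frac{(c + \cos\theta_0) \sin\theta_0}{W(\theta_0)}, \quad
Y = \frac{\sin^2\theta_0}{W(\theta_0)},
\end{equation}
and let $F_\theta$ and $Y_\theta$ be their derivatives with respect to $\theta_0$.
We denote by $\Pi_q$ the projection onto the harmonics $m > q$, so that
$P = (\Pi_0 p, \Pi_\nu f, \Pi_{2\nu} y)$.
Let $\beta_0$ be the value of $\| b \|$ at $z = 0$, and define
\begin{equation}
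\tau = \sum_{h = F, Y, F_\theta, Y_\theta} \| \Pi_\nu h \|, \quad
\zeta = \tau + |\chi| \beta_0.
\end{equation}
In regime (A), both $\tau$ and $\beta_0$ tend to zero by dominated convergence.
In regime (B), $\beta_0$ is bounded and $\tau = O(\chi)$, because for $r = 0$ the
four functions are trigonometric polynomials of degree $2 < \nu$.
Hence $\zeta \to 0$ in both regimes.
Proposition~\ref{p:spec}(iii) gives
\begin{equation} \label{A0}
\| A(z = 0) \| \leq C (\tau + |\chi| \beta_0^2) \leq C \zeta.
\end{equation}
Here and below, $C$ denotes constants whose value may change from line to line.

\subsection{Linear problem}

To first order in $z$, Eq.~(\ref{pump}) gives
\begin{equation} \label{dfy}
\begin{pmatrix} \delta f \\ \delta y \end{pmatrix}
= J \begin{pmatrix} \vartheta \\ \phi \end{pmatrix}
+ r p \begin{pmatrix} F \\ Y \end{pmatrix}, \quad
J = \begin{pmatrix} F_\theta & -i F \\ Y_\theta & -2i Y \end{pmatrix}.
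\end{equation}
Using $dW/d\theta = -2r (c + \cos\theta) \sin\theta$ and
$W - r (c + \cos\theta)^2 = 1 - r c^2$, we obtain
\begin{equation} \label{detJ}
\det J = \frac{2i (1 - r c^2) \sin^4\theta_0}{W(\theta_0)^3}.
\end{equation}
The determinant vanishes on the real axis whenever all the atoms are in one
component.
By Eqs.~(\ref{detg}) and (\ref{line}), however, it does not vanish on the line
${\rm Im}\, t = -\sigma$, and this line is what governs the positive harmonics.

We therefore expand $J^{-1}$ in a Fourier series on that line.
Since $J^{-1}$ is analytic there, its entries are bounded in the norm
\begin{equation}
\| h \|_+ = \sum_m e^{\sigma m} |h_m| \leq \| h \|.
\end{equation}
This norm also has the product property, and it equals $\| h \|$ when $h$ contains
only positive harmonics.
If $h'$ contains only harmonics $m \leq 0$, then
$\Pi_\nu (h h') = \Pi_\nu [(\Pi_\nu h) h']$, and so
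\begin{equation} \label{tail}
\| \Pi_\nu (h h') \| \leq \| \Pi_\nu h \| \, \| h' \|_+.
\end{equation}

Let $X = (X_1, X_2, X_3)$ be functions containing only the harmonics $m > 0$,
$m > \nu$, and $m > 2\nu$, respectively.
We identify $X$ with a family labeled by the resonances.
We define the control $z = \mathcal{L} X$ by
\begin{subequations} \label{inverse}
\begin{align}
& \bm{h} = J^{-1} \left[ (X_2, X_3)^{\rm tr} - r X_1 (F, Y)^{\rm tr} \right], \\
& p = 2 {\rm Re}\, X_1, \quad
(\vartheta, \phi)^{\rm tr} = 2 {\rm Re}\, \Pi_0 \bm{h},
\end{align}
\end{subequations}
where the real parts are taken for real $t$.
The map $\mathcal{L}$ is real linear, $\| \mathcal{L} X \| \leq C \| X \|$,
$p_0 = 0$, and $\Pi_0 p = X_1$.
Moreover, $(\vartheta, \phi)^{\rm tr} = \bm{h} + \bm{h}'$, where $\bm{h}'$ contains
only harmonics $m \leq 0$ and $\| \bm{h}' \|_+ \leq C \| X \|$.
Equation~(\ref{dfy}) becomes
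\begin{equation}
\begin{pmatrix} \delta f \\ \delta y \end{pmatrix}
= \begin{pmatrix} X_2 \\ X_3 \end{pmatrix}
+ J \bm{h}' + r X_1^* \begin{pmatrix} F \\ Y \end{pmatrix}.
\end{equation}
Applying Eq.~(\ref{tail}) to the last two terms, we find that the first-order
change of $P$ satisfies
\begin{equation} \label{approx}
\| \delta P - X \| \leq C \tau \| X \|.
\end{equation}

\subsection{Nonlinear problem}

We look for a fixed point of
\begin{equation} \label{map}
\mathcal{M}(X) = X - A(\mathcal{L} X) + T
\end{equation}
in the ball $\| X \| \leq \rho$.
In this ball $\| b \| \leq \beta_0 + C \rho$, and hence
$\eta \leq C (\zeta + \rho)$.
Proposition~\ref{p:spec} therefore applies when $\rho$ and $\zeta$ are small.

There are three contributions to the Lipschitz constant of $\mathcal{M}$.
The linear part of $P$ contributes $C \tau$ by Eq.~(\ref{approx}), the nonlinear
part of $P$ contributes $C \rho$, and the remainder $R$ contributes $C \eta$ by
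Eq.~(\ref{lip}).
We fix $\rho$ so small that their sum is at most $1/2$ for all small $\zeta$, and
that $1 + rp > 0$.
By Eq.~(\ref{A0}),
\begin{equation}
\| \mathcal{M}(0) \| \leq \| T \| + C \zeta \leq \rho / 2
\end{equation}
for $\| T \| \leq \rho / 4$ and small $\zeta$.
Thus $\mathcal{M}$ is a contraction of the ball into itself, and its fixed point
obeys $\| X \| \leq 2 (\| T \| + C \zeta)$.

At the fixed point $A = T$, and we may take $\eta = O(\| T \| + \zeta)$.
The controls $z = \mathcal{L} X$ have finite norm and are therefore analytic, as is
the drive (\ref{drive}).
Parts (i) and (ii) of Proposition~\ref{p:spec} complete the proof of
Theorem~\ref{t:main}.

\subsection{Explicit form of the drive}

The proof is constructive, since the iteration of Eq.~(\ref{map}) converges
geometrically.
In regime (B), its starting point $X = 0$ is
\begin{equation} \label{explicit}
\begin{split}
& \theta = t + {\rm const}, \quad \kappa = 1 / W(\theta), \\
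& B = \nu - \chi \kappa \sin^2\theta,
\end{split}
\end{equation}
with $\Omega$ and $\Delta$ given by Eq.~(\ref{drive}).
The two ingredients have simple meanings.
The confinement holds the interaction energy constant, which removes the $dd$
pump.
The field along the Bloch vector opens a spin gap of more than twice the frequency
of the population oscillation, which puts the $ds$ and $ss$ pairs out of reach of
the leading harmonics.
By Eq.~(\ref{A0}), the drive (\ref{explicit}) already reduces all growth rates from
$O(\chi)$, as in Eq.~(\ref{plain}), to $O(\chi^2)$.
For $T = 0$, each iteration gains a further power of $\chi$, and the limit has zero
growth rate.

The modulation of the confinement cannot be omitted from this scheme.
For $\kappa = 1$ and $\theta = t$, we have $p_2 = 1/4$ whatever $\phi$ and $\nu$
are, so that the $dd$ band at $n = 2$ remains open for small $\chi$.

\section{Conclusions}
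\label{s:conc}

We have shown that the Faraday instabilities of a Rabi-oscillating binary BEC are
independently controllable.
Each density-density, density-spin, or spin-spin resonance is governed by one
complex amplitude, and its band closes exactly when this amplitude vanishes.
All the amplitudes can be assigned at once by shaping the coupling field and the
transverse confinement.
The three rings of Ref.~\cite{Chen} can therefore be replaced by any chosen set of
resonant rings, or by none, while the population transfer stays complete.
This requires neither $g_{11} = g_{22}$ nor, for a large spin gap, weak or nearly
equal interactions.

The result concerns the Floquet spectrum of the homogeneous GP equations.
It does not establish nonlinear stability, and we have not estimated the constants
or performed simulations.
The two degenerate cases $g_{11} + g_{22} = 2 g_{12}$ and
$g_{11} g_{22} = g_{12}^2$, in which the linear control problem is singular, remain
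open, as does the effect of a longitudinal trap.

\appendix*

\section{Derivation of the Floquet spectrum}

Here we prove Proposition~\ref{p:spec}.
All constants depend only on $G$ and $\delta_0$.
We use a small constant $\delta_1 < \delta_0 / 4$, fixed in Sec.~\ref{a:red}, and
put $\delta = \delta_1 / 4$.
The threshold for $\eta$ is chosen last.

\subsection{Location of the instabilities}
\label{a:loc}

Substituting $\bm{u} = e^{-i \omega t} \sum_m \bm{u}_m e^{imt}$ into
Eq.~(\ref{bdg}) gives
\begin{equation} \label{four}
(L - \chi V) \bm{u} = 0.
\end{equation}
A mode $i$ is specified by a component $u_\mu$ or $v_\mu$ and a harmonic $m$.
The operator $L$ is diagonal, with
\begin{equation}
L_i = \pm (\omega - e_i), \quad e_i = m \pm \omega_\mu,
\end{equation}
where the upper signs refer to $u_\mu$.
The operator $V$ acts by convolution in $m$.

Let $w_i = 1 + |\omega - e_i|$, so that $w_i w_{i'} \geq 1 + |e_i - e_{i'}|$.
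The entries of Eq.~(\ref{V}) that contain $f$ or $y$ connect $\pm\omega_d$ with
$\pm\omega_s$, or $\omega_s$ with $-\omega_s$.
Since $0 \leq \omega_d \leq \epsilon + G$, for these entries
$|e_i - e_{i'}| \geq \nu - G - |m - m'|$.
Equation~(\ref{bm}) then gives, for every entry,
\begin{equation} \label{Vbound}
|V_{ii'}| \leq s_i s_{i'} \sqrt{w_i w_{i'}} \; b_{m - m'},
\end{equation}
where $s_i = \sqrt{S}$ for density modes and $s_i = 1$ for spin modes.
In particular, $w^{-1/2} \chi V w^{-1/2}$ has norm at most $4\eta$ on $\ell^2$.

Call a mode near if $|L_i| < \delta$.
All other modes have $|L_i| \geq w_i \delta / (1 + \delta)$.
By Eq.~(\ref{four}), the part of $w^{1/2} \bm{u}$ on these other modes has $\ell^2$
norm at most $4 \eta (1 + \delta) / \delta$ times that of the whole vector.
For small $\eta$, the near modes thus carry more than half of $\sum_i |u_i|^2$.

We now use the standard argument based on the Krein
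signature~\cite{Yakubovich}.
The imaginary part of $\bm{u}^\dagger (L - \chi V) \bm{u} = 0$ reads
$({\rm Im}\, \omega) \, \bm{u}^\dagger \Sigma \bm{u} = 0$.
If $\omega$ is not real, the near modes must therefore include both a $u$ mode and
a $v$ mode.
After shifting $\omega$ by an integer, we have
\begin{equation} \label{near}
|\omega - \omega_\mu| < \delta, \quad |n - \omega - \omega_{\mu'}| < \delta
\end{equation}
for some $\mu$, $\mu'$, and $n$.
The symmetry $(u_\mu, v_\mu) \to (v_\mu^*, u_\mu^*)$ of Eq.~(\ref{bdg}) exchanges
$\mu$ and $\mu'$ without changing ${\rm Im}\, \omega$, so that $sd$ need not be
treated separately from $ds$.
The separation property at $\epsilon = 0$ shows that $\nu$ and $2\nu$ are at least
$\delta_0$ away from the integers.
Hence $(\mu, \mu', n)$ is either a resonance in Table~\ref{t:res} or $(d, d, 0)$.

\subsection{Reduction near a resonance}
\label{a:red}

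Near a resonance $j$, we replace $(\omega, \epsilon)$ by coordinates $(\xi, x)$
defined by
\begin{equation}
\omega - \omega_\mu = \xi - x, \quad n - \omega - \omega_{\mu'} = -\xi - x.
\end{equation}
Then $\epsilon$ is given by the formula for $\epsilon_j$ with $n$ replaced by
$n + 2x$.
For real $\epsilon$, $x$ is real and ${\rm Im}\, \xi = {\rm Im}\, \omega$.
Equation~(\ref{near}) implies $|\xi|, |x| < \delta$.

The $\epsilon_j$, and with them the $Z_j$, are bounded below uniformly in $j$.
At $\xi = x = 0$, the two modes $(u_\mu, 0)$ and $(v_{\mu'}, n)$ have $L_i = 0$.
All other modes have $|L_i| \geq \delta_0$, by the separation property and the
identity $\omega_d - \omega_s = 2\omega_d - (\omega_d + \omega_s)
= (\omega_d + \omega_s) - 2\omega_s$.
We freeze the weights $w_i$ at this point.
We can then fix $\delta_1$, independently of $j$, such that the following holds for
complex $|\xi|, |x| \leq \delta_1$.
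All coefficients are analytic, Eq.~(\ref{Vbound}) holds up to a factor 2, and
$|L_i| \geq w_i / C$ for the other modes.

Let $\mathcal{P}$ be the projection onto the two resonant modes, and let $Q$ be
$L^{-1}$ on the other modes and zero on these two.
The other modes can be eliminated by a convergent Neumann series.
Equation~(\ref{four}) has a nonzero solution if and only if $\det H = 0$, where
\begin{equation} \label{schur}
H = \mathcal{P} L \mathcal{P}
- \sum_{l \geq 1} \chi^l \, \mathcal{P} V (Q V)^{l-1} \mathcal{P}.
\end{equation}
In each term, the weights from Eq.~(\ref{Vbound}) are canceled by the factors $Q$.
The entry of the $l$th term between harmonics $m$ and $m'$ is therefore bounded by
\begin{equation} \label{major}
(C |\chi|)^l \, (b^{*l})_{m - m'},
\end{equation}
where $b^{*l}$ is the $l$-fold convolution and $\| b^{*l} \| \leq \beta^l$.
Thus
\begin{equation}
H = \begin{pmatrix} \xi - x - E_1 & -\tilde K \\ -K & -\xi - x - E_2 \end{pmatrix},
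\end{equation}
where $E_1$, $E_2$, $K$, and $\tilde K$ are analytic and $O(\eta)$.
For real arguments, $E_{1,2}$ are real and $\tilde K = K^*$.
The off-diagonal element satisfies
\begin{equation} \label{K}
|K - \chi Z(x) P_j| \leq \sum_{l \geq 2} (C |\chi|)^l (b^{*l})_n,
\end{equation}
where $Z(x)$ is the weight in Table~\ref{t:res} evaluated at $\epsilon(x)$.
By Cauchy's estimate, the first two derivatives of these functions obey the same
bounds, up to a constant, for $|\xi|, |x| \leq \delta_1 / 2$.

The diagonal elements of $H$ vanish together when $\xi = (E_1 - E_2) / 2$ and
$x = -(E_1 + E_2) / 2$.
By the contraction principle, these equations have a unique real solution
$(\xi_*, x_*) = O(\eta)$.
We define
\begin{equation}
K_* = K(\xi_*, x_*), \quad A_j = \frac{K_*}{\chi Z_j}.
\end{equation}

The remainder $R_j$ is the sum of $[Z(x_*) / Z_j - 1] P_j$ and the terms with
$l \geq 2$ in $K_* / (\chi Z_j)$.
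Since $|P_j| \leq b_n$, multiplying by $e^{\sigma n}$ and summing over $j$ gives
\begin{equation}
\| R \| \leq C \eta \beta + C \beta \sum_{l \geq 2} (C \eta)^{l-1}
\leq C \eta \beta.
\end{equation}

Next consider two sets of pump functions, and let $\varrho$ be the sum of the three
norms on the right-hand side of Eq.~(\ref{lip}).
At fixed $(\xi, x)$, the difference of the $l$th terms in Eq.~(\ref{schur}) is a sum
of $l$ products.
In each product, one factor $V$ is replaced by the difference of the two matrices,
whose majorant (\ref{bm}) has norm at most $2\varrho$.
This has two consequences.
First, $E_{1,2}$, and hence $(\xi_*, x_*)$, change by at most $C |\chi| \varrho$,
uniformly in $j$.
Second, at fixed $(\xi, x)$, the terms with $l \geq 2$ change $R$ in norm by at most
$C \varrho \sum_{l \geq 2} l (C \eta)^{l-1} \leq C \eta \varrho$.
The change of $P_j$ in $[Z(x_*) / Z_j - 1] P_j$ also contributes at most
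$C \eta \varrho$.
Finally, by the derivative bounds, the displacement of $(\xi_*, x_*)$ contributes at
most $C \beta |\chi| \varrho = C \eta \varrho$.
This proves part (iii).

\subsection{Shape of a band}
\label{a:band}

The determinant is $D(\xi, x) = \det H = x^2 - \xi^2 + O(\eta)$, and the same error
bound holds for its first two derivatives.
For real $|x| \leq \delta$, Rouch\'e's theorem shows that $D$ has exactly two zeros
in $|\xi| < \delta_1 / 2$.
On the real axis, $D$ is strictly concave in $\xi$ and negative at
$\xi = \pm \delta_1 / 2$.
Let $\Lambda(x)$ be its maximum, attained at $\xi_0(x)$.

If $\Lambda \geq 0$, both zeros are real.
If $\Lambda < 0$, they form a complex-conjugate pair.
Taylor's formula gives $D = \Lambda - (\xi - \xi_0)^2 [1 + O(\eta)]$ for complex
$\xi$, and the growth rate is therefore
\begin{equation} \label{growth}
\sqrt{-\Lambda(x)} \, [1 + O(\eta)].
\end{equation}

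The function $\Lambda$ is strictly convex, since
\begin{equation}
\Lambda'' = D_{xx} - D_{\xi x}^2 / D_{\xi\xi} = 2 + O(\eta).
\end{equation}
Its minimum is the value of $D$ at its unique real critical point.
At $(\xi_*, x_*)$ both diagonal elements of $H$ vanish, so that $D = -|K_*|^2$ and
the gradient of $D$ is $O(\eta |K_*|)$.
The Hessian is ${\rm diag}(-2, 2) + O(\eta)$.
The critical point is thus within $O(\eta |K_*|)$ of $(\xi_*, x_*)$, and the
critical value is $-|K_*|^2 [1 + O(\eta^2)]$.
We conclude that
\begin{equation}
\Lambda(x) = -|K_*|^2 [1 + O(\eta^2)] + (x - x_0)^2 [1 + O(\eta)],
\end{equation}
with $x_0 = O(\eta)$.
The set where $\Lambda < 0$ is empty if $K_* = 0$.
Otherwise it is one interval, of half-width $|K_*| [1 + O(\eta)]$ in $x$.
Intervals belonging to different resonances are disjoint by the separation
property.
Together with Eq.~(\ref{growth}), this proves parts (i) and (ii), provided that the
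case $(d, d, 0)$ gives no instability.

\subsection{Long wavelengths}

In the remaining case, $\omega_d < \delta$ and $|\omega| < \delta$.
We fix $\epsilon > 0$, freeze the weights at $\omega = 0$, and apply
Eq.~(\ref{schur}) to the modes $(u_d, 0)$ and $(v_d, 0)$.
By the separation property, all other modes have $|L_i| \geq w_i / C$ for
$|\omega| \leq \delta_1$.

The term with $l = 1$ vanishes because $p_0 = 0$.
Every other term carries a factor $\sqrt{S}$ at each end, by Eq.~(\ref{Vbound}).
Since $S = \omega_d / (\epsilon + 2G)$, we obtain
\begin{equation}
H = {\rm diag}(\omega - \omega_d, -\omega - \omega_d) + O(\eta^2 \omega_d / G).
\end{equation}
For small $\eta$, the determinant is real on the real axis, positive at
$\omega = 0$, and negative at $\omega = \pm \delta_1 / 2$.
By Rouch\'e's theorem it has only two zeros in $|\omega| < \delta_1 / 2$, so both
are real.
Long waves are therefore stable, and the proof is complete.

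\end{document}
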